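\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\word}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{zb}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Regularity for matroid Schubert varieties without shellings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He, Simpson and Xie proved that the totally nonnegative matroid Schubert variety $\mathcal Y_V$ of a linear subspace $V\subset\mathbb R^E$ is a regular CW complex homeomorphic to a closed ball. We give a short, self-contained proof. The space $\mathcal Y_V$ and the polytope $\{v\in V : v\geq 0,\ \sum_i v_i\leq 1\}$ are built from a point by attaching cones in the same pattern, and this gives an explicit homeomorphism between them.
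\end{abstract}

\maketitle

\section{Introduction}

\subsection{Matroids}
Let $E$ be a finite set and $V\subset\R^E$ a linear subspace. The zero sets $Z(v):=\{i\in E: v_i=0\}$ of the vectors $v\in V$ are the \word{flats} of a matroid. The \word{rank} $\rk(F)$ of a flat $F$ is the codimension in $V$ of the space of vectors that vanish on $F$. The Zariski closure $Y_V$ of $V$ in $(\P^1_\R)^E=(\R\cup\infty)^E$ is the \word{matroid Schubert variety} of $V$. Such varieties were introduced by Ardila and Boocher \cite{AB16}, and Huh and Wang used them to prove the top-heavy conjecture for realizable matroids \cite{HW17}.

This paper concerns the polyhedral cone $C:=V\cap\R_{\geq0}^E$ and its closure $\Y_V$ in the analytic topology of $(\P^1_\R)^E$, the \word{totally nonnegative matroid Schubert variety}. A flat is \word{acyclic} if it is the zero set of a vector in $C$.

\subsection{Total positivity}
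Lusztig \cite{Lus94} defined the totally nonnegative part of a flag variety. It is a regular CW complex homeomorphic to a closed ball \cite{GKL22,BH24}, and the same has recently been shown for the wonderful compactification \cite{HX26}. These proofs rely on the generalized Poincar\'e conjecture. He, Simpson and Xie \cite{HSX25} found the matroid analogue, and proved it with shellings instead. We show that in the matroid case no criterion for recognizing balls is needed, beyond the fact that a convex body is one.

\subsection{Main result}
For sets $F\subset G\subset E$, put
\[
 O_{FG}:=0^F\times\R_{>0}^{G\setminus F}\times\infty^{E\setminus G},\qquad
 \Y_{FG}^\circ:=\Y_V\cap O_{FG},\qquad
 Y_{FG}^\circ:=Y_V\cap\big(0^F\times\R_{\neq0}^{G\setminus F}\times\infty^{E\setminus G}\big),
\]
and let $\Y_{FG}$ be the analytic closure of $\Y_{FG}^\circ$.

\begin{thm}[{\cite[Theorem 1.1]{HSX25}}]\label{main}
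Let $V\subset\R^E$ be any linear subspace.
\begin{enumerate}
\item The set $\Y_{FG}^\circ$ is nonempty exactly when $F\subset G$ are acyclic flats. It is then a connected component of $Y_{FG}^\circ$, and is semi-algebraically homeomorphic to $\R_{>0}^{\rk(G)-\rk(F)}$.
\item If $\Y_{FG}^\circ$ is nonempty, then $\Y_{FG}$ is the disjoint union of the sets $\Y_{F'G'}^\circ$ with $F\subset F'\subset G'\subset G$.
\item With these cells, $\Y_{FG}$ is a regular CW complex homeomorphic to a closed ball.
\end{enumerate}
\end{thm}

The acyclic flats are closed under intersection, since $Z(u+v)=Z(u)\cap Z(v)$ for $u,v\in C$. If $L$ is the smallest one, then $\Y_V=\Y_{LE}$ by (1) and (2). So (3) applies to $\Y_V$ itself.

In \cite{HSX25}, parts (1) and (2) are deduced from the stratification of $Y_V$ given in \cite{PXY18} and from Farkas duality for oriented matroids. For (3), translation along a positive vector presents $\Y_V$ as a cone over the locus where some coordinate vanishes. The main work is to show that this locus is a ball. That is done by inductively shelling the boundary of $\Y_V$, using shellings of a polytope and of its polar, thinness of the face lattice, and a criterion of Bj\"orner \cite{Bj84}.

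We keep the translation, but never need to know that the base of the cone is a ball. Write $|v|:=\sum_i v_i$ and
\[
 P:=\{v\in C:|v|\leq1\}.
\]
For each acyclic flat $F\neq E$, the part of $\Y_V$ that vanishes on $F$ is a cone over the part with still more zeros. The same is true of $P$. A homeomorphism between the bases of two cones extends to the cones, so a homeomorphism $P\to\Y_V$ can be built one flat at a time. Parts (1) and (2) come from a single compactness argument. The proof quotes no result on matroids, shellings or $Y_V$. Shellability, which \cite{HSX25} obtains along the way, is not part of Theorem~\ref{main} and is not reproved here.

Several earlier works are close to this one.
\begin{itemize}
\item Besides the translation, we take from \cite[Section 3]{HSX25} the device of adding a large multiple of a nonnegative vector, and the identification of $\Y_{FG}$ with the space attached to a minor.
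\item The nearest precedent for the repeated coning is in toric geometry. Franz \cite[Section 3]{Fra09} and Roth \cite{Rot25} triangulate the nonnegative part of a complete toric variety by means of the barycentric subdivision of its fan. Our map is a counterpart for $\Y_V$ (see Remark~\ref{formula}).
\item If $V$ is rational, then $y\mapsto(e^{-y_i})_i$ turns $\Y_V$ into a toric cube in the sense of Engstr\"om, Hersh and Sturmfels \cite{EHS12}. The map in the proof of Lemma~\ref{points} is the logarithmic form of their parametrization. Basu, Gabrielov and Vorobjov \cite{BGV12} showed that toric cubes are balls, using their regularity theorem for graphs of monotone maps. This gives another route to (3) for rational $V$, through a considerably harder theorem.
\item Jiang and Li (see \cite{Jia24,Jia25}) showed that the whole real variety $Y_V$ is a zonotope with parallel faces identified. To deduce (3) from such a model, one must also recognize the pieces $\Y_{FG}$ inside it as balls. We work with these pieces directly.
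\end{itemize}

\begin{zb}
Let $V\subset\R^3$ be the plane $x_1+x_2=x_3$. The first two coordinates identify $\Y_V$ with the square $[0,\infty]^2$, while $P$ is the triangle with vertices $0$, $a=(\frac12,0,\frac12)$ and $b=(0,\frac12,\frac12)$. The construction begins by matching the two origins. It then matches the edges $[0,a]$ and $[0,b]$ with the two sides of the square that meet at the origin. The triangle is a cone over these two edges, with apex $\frac12(a+b)$. The square is a cone over these two sides, with apex $(\infty,\infty)$. The last step matches the two cones, and bends the edge $[a,b]$ onto the two sides at infinity.
\end{zb}

\section{Conventions and acyclic flats}

\subsection{}
We write $\pi_A$ for the projection onto the coordinates in $A\subset E$. The interval $[0,\infty]$ is a closed arc in $\P^1_\R$, so $\Y_V$ is a compact subset of $[0,\infty]^E$. The sets $O_{FG}$ partition $[0,\infty]^E$. We use the notation $Z(y)$ for the zero set of any point $y\in[0,\infty]^E$.

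We set $\infty\cdot0=0$, $\infty\cdot a=\infty$ for $a>0$, and $a+\infty=\infty$ for $a\in\R\cup\infty$. At $t=1$ we read $t/(1-t)$ as $\infty$. Addition on $[0,\infty]$ is continuous, and so is multiplication by a fixed real number $a\geq0$. For $v\in V$ and $u\in C$, the point $v+\infty u$ agrees with $v$ on $Z(u)$ and is infinite elsewhere.

\subsection{}\label{generators}
For each acyclic flat $F\neq E$, fix $u_F\in C$ with $Z(u_F)=F$ and $|u_F|=1$. Put $u_E:=0$.

These vectors generate the cone $C$. Indeed, given a nonzero $v\in C$, subtract the largest multiple of $u_{Z(v)}$ that leaves it nonnegative. The zero set grows, so repeating this step leads to $0$.

If $F\subsetneq G$ are acyclic flats, then $u_F$ vanishes on $F$ but not on $G$, so $\rk(F)<\rk(G)$.

\section{Strata of $\Y_V$}

We first list the points of $\Y_V$, and then read off parts (1) and (2) of Theorem~\ref{main}.

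\begin{lem}\label{points}
A point $y\in[0,\infty]^E$ lies in $\Y_V$ if and only if $y=v+\infty u$ for some $v\in V$ and $u\in C$. In that case $v$ can be chosen in $C$.
\end{lem}
\begin{proof}
If $y=v+\infty u$, then $v+tu$ lies in $C$ for large $t$ and tends to $y$.

Conversely, consider the continuous map $(t_F)\mapsto\sum_F t_Fu_F$, where $F$ runs over the acyclic flats and $t_F\in[0,\infty]$. Its image is compact and contains $C$, so it contains $\Y_V$. Separating the finite coefficients from the infinite ones writes each point of the image as $v+\infty u$ with $v,u\in C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
If $v+\infty u\in O_{FG}$ with $v,u\in C$, then $G=Z(u)$ and $F=Z(u+v)$ are acyclic flats. Conversely, if $F\subset G$ are acyclic flats, then $u_F+\infty u_G\in\Y_{FG}^\circ$. By Lemma~\ref{points}, this proves the first assertion.

Fix acyclic flats $F\subset G$, and set
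\[
 W:=\pi_{G\setminus F}(V\cap\ker\pi_F),\qquad W_{>0}:=W\cap\R_{>0}^{G\setminus F}.
\]
Then $W$ has dimension $d:=\rk(G)-\rk(F)$. We claim that
\begin{equation}\label{cell}\tag{$*$}
 \Y_{FG}^\circ\;=\;Y_V\cap O_{FG}\;=\;0^F\times W_{>0}\times\infty^{E\setminus G}.
\end{equation}
The first set lies in the second because $\Y_V\subset Y_V$. The second lies in the third because the linear equations of $\pi_G(V)$ continue to hold at every point of $Y_V$ whose coordinates in $G$ are finite. A point of the third set has the form $v+\infty u_G$ with $v\in V$, so it lies in the first by Lemma~\ref{points}.

By \eqref{cell}, the set $\Y_{FG}^\circ$ is connected, and is both open and closed in $Y_{FG}^\circ$. Hence it is a connected component. If $F=G$, it is a point. Otherwise, choose $w\in W_{>0}$. The map $x\mapsto(x+\R w,\ \min_i x_i/w_i)$ is a piecewise linear homeomorphism from $W_{>0}$ onto $(W/\R w)\times\R_{>0}\cong\R^{d-1}\times\R_{>0}$. Finally, $t\mapsto t-1/t$ is a semi-algebraic homeomorphism $\R_{>0}\to\R$.
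\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
The union in the statement is $\Y_V\cap\big(0^F\times[0,\infty]^{G\setminus F}\times\infty^{E\setminus G}\big)$. This set is closed, so it contains $\Y_{FG}$. Let $y=v+\infty u$ be one of its points, with $v,u\in C$. Both $v$ and $u$ vanish on $F$. For $0<t<\infty$, the point
\[
 (v+tu+t^{-1}u_F)+\infty u_G
\]
therefore lies in $\Y_{FG}^\circ$, and it tends to $y$ as $t\to\infty$.
\end{proof}

\section{Topology of $\Y_V$}

\subsection{Two cones}
Let $B\subset A$ be nonempty compact Hausdorff spaces. Call a continuous surjection $c:B\times[0,1]\to A$ a \word{coning} if $c(b,0)=b$ for all $b$, and two distinct points have the same image exactly when both lie in $B\times\{1\}$. By compactness, a coning is a quotient map. So if $c':B'\times[0,1]\to A'$ is another coning, then any homeomorphism $h:B\to B'$ extends to a homeomorphism $A\to A'$ by the rule $c(b,t)\mapsto c'(h(b),t)$.

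For an acyclic flat $F\neq E$, put
\[
 P_{\geq F}:=\{x\in P: Z(x)\supset F\},\qquad P_{>F}:=\{x\in P: Z(x)\supsetneq F\}.
\]
Define $\Y_{\geq F}$ and $\Y_{>F}$ in the same way, with $\Y_V$ in place of $P$. All four sets are compact and contain the origin.

\begin{lem}\label{cones}
The following maps are conings:
\begin{align*}
 p&:P_{>F}\times[0,1]\to P_{\geq F}, & p(v,t)&=(1-t)v+tu_F,\\
 q&:\Y_{>F}\times[0,1]\to\Y_{\geq F}, & q(y,t)&=y+\tfrac{t}{1-t}\,u_F.
\end{align*}
\end{lem}
\begin{proof}
Write $u=u_F$. The maps take values in the stated sets, by convexity of $P$ and by Lemma~\ref{points}. They are continuous, they are the identity at $t=0$, and at $t=1$ they are constant, with values $u$ and $\infty u$. Let
\[
 m(x):=\min_{i\notin F}x_i/u_i .
\]
Every point of $P_{>F}$ or $\Y_{>F}$ has a zero coordinate outside $F$. Hence $m(p(v,t))=t$ and $m(q(y,t))=t/(1-t)$. In both cases the image point determines $t$, and if $t<1$ it then determines $v$ or $y$. It remains to prove surjectivity.

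Let $x\in P_{\geq F}$ and $t=m(x)$. Then $x-tu\in C$, its zero set strictly contains $F$, and $0\leq|x-tu|\leq1-t$. If $t=1$, this forces $x=u$. Otherwise $t<1$ and $x=p(v,t)$ with $v=(x-tu)/(1-t)\in P_{>F}$.

Let $x\in\Y_{\geq F}$ and $s=m(x)$. If $s=\infty$, then $x=\infty u$. Otherwise $y=x-su$ lies in $[0,\infty]^E$, hence in $\Y_V$ by Lemma~\ref{points}, and its zero set strictly contains $F$. Thus $x=q\big(y,s/(1+s)\big)$.
\end{proof}

\begin{prop}\label{homeo}
There is a homeomorphism $h:P\to\Y_V$ such that, for every $x\in P$,
\begin{itemize}
\item[(a)] $Z(h(x))=Z(x)$;
\item[(b)] all coordinates of $h(x)$ are finite if and only if $|x|<1$.
\end{itemize}
\end{prop}
\begin{proof}
Let $P^k\subset P$ and $\Y^k\subset\Y_V$ be the compact sets of points with at least $k$ zero coordinates. We construct a homeomorphism $h:P^k\to\Y^k$ satisfying (a) and (b) by descending induction on $k$. The case $k=0$ is the proposition. For $k=\#E$, put $h(0)=0$.

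Suppose $h$ is defined on $P^{k+1}$, and let $F$ be an acyclic flat with $k$ elements. By (a), $h$ restricts to a homeomorphism $P_{>F}\to\Y_{>F}$. By Lemma~\ref{cones}, the rule
\begin{equation}\label{rule}\tag{$**$}
 h\big((1-t)v+tu_F\big):=h(v)+\tfrac{t}{1-t}\,u_F\qquad(v\in P_{>F},\ 0\leq t\leq1)
\end{equation}
extends it to a homeomorphism $P_{\geq F}\to\Y_{\geq F}$. Property (a) persists, because for $t>0$ both $(1-t)v+tu_F$ and its image have zero set $F$. Property (b) persists, because $|(1-t)v+tu_F|=(1-t)|v|+t$ is less than $1$ exactly when $t<1$ and $|v|<1$, which is exactly when the right side of \eqref{rule} is finite.

The zero set of any point of $P$ or $\Y_V$ is an acyclic flat; for $\Y_V$ this is Theorem~\ref{main}(1). So each point with exactly $k$ zeros lies in exactly one of the sets $P_{\geq F}$, respectively $\Y_{\geq F}$, with $\#F=k$. The extensions therefore combine to a bijection $P^k\to\Y^k$. It is continuous on each of the finitely many closed sets $P^{k+1}$ and $P_{\geq F}$, which cover $P^k$. By compactness it is a homeomorphism.
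\end{proof}

\subsection{Proof of Theorem~\ref{main}(3)}
Let $F\subsetneq G$ be acyclic flats, and let $W$ be as in \eqref{cell}. The set $W_{>0}$ is nonempty, so it is dense in $W\cap\R_{\geq0}^{G\setminus F}$. Thus \eqref{cell} identifies the pair $(\Y_{FG},\Y_{FG}^\circ)$ with $(\Y_W,W_{>0})$. Here $W_{>0}$ consists of the points of $\Y_W$ with no coordinate equal to $0$ or $\infty$. Proposition~\ref{homeo}, applied to $W$, gives a homeomorphism from this pair to
\[
 \big(\{x\in W: x_i\geq0\text{ for all }i,\ |x|\leq1\},\ \ \{x\in W: x_i>0\text{ for all }i,\ |x|<1\}\big).
\]
This is a full-dimensional convex polytope in $W$ together with its interior. Rescaling along the rays from an interior point turns it into a closed ball together with its interior. When $F=G$, the cell is a point.

So every cell has a characteristic map that is a homeomorphism onto its closure. By part (2) and \S\ref{generators}, the boundary of each cell is a union of cells of smaller dimension. There are finitely many cells, and the ambient space is Hausdorff. Hence each $\Y_{FG}$ is a regular CW complex, and we have seen that it is a closed ball. \qed

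\begin{rmk}\label{formula}
The recursion \eqref{rule} unwinds to a formula. Let $F_0\subsetneq\dots\subsetneq F_r=E$ be acyclic flats, and let $\lambda_0,\dots,\lambda_{r-1}>0$ and $\lambda_r\geq0$ have sum $1$. Then
\[
 h\Big(\sum_{j=0}^{r}\lambda_ju_{F_j}\Big)=\sum_{j=0}^{r-1}\frac{\lambda_j}{\lambda_{j+1}+\dots+\lambda_r}\,u_{F_j},
\]
where a zero denominator gives the coefficient $\infty$. Every point of $P$ is of this form, so $h$ is semi-algebraic.
\end{rmk}

\begin{rmk}
The map $h$ need not carry faces of $P$ to closed cells, which is why we apply Proposition~\ref{homeo} to each cell separately. No better choice of polytope can fix this in general. The cells of $\Y_V$ are indexed by the intervals in the face lattice of $C$, and Dobbins \cite{Dob13} constructed a $4$-polytope whose intervals of faces do not form the face lattice of any polytope.
\end{rmk}

\begin{thebibliography}{GKL22}

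\bibitem[AB16]{AB16} F.~Ardila and A.~Boocher, \emph{The closure of a linear space in a product of lines}, J. Algebraic Combin. 43 (2016), 199--235.

\bibitem[BH24]{BH24} H.~Bao and X.~He, \emph{Product structure and regularity theorem for totally nonnegative flag varieties}, Invent. Math. 237 (2024), 1--47.

\bibitem[BGV12]{BGV12} S.~Basu, A.~Gabrielov and N.~Vorobjov, \emph{Toric cubes are closed balls}, arXiv:1202.5572. See also \emph{Monotone functions and maps}, arXiv:1201.0491.

\bibitem[Bj\"o84]{Bj84} A.~Bj\"orner, \emph{Posets, regular CW complexes and Bruhat order}, European J. Combin. 5 (1984), 7--16.

\bibitem[Dob13]{Dob13} M.~G.~Dobbins, \emph{Antiprismless, or: Reducing combinatorial equivalence to projective equivalence in realizability problems for polytopes}, arXiv:1307.0071.

\bibitem[EHS12]{EHS12} A.~Engstr\"om, P.~Hersh and B.~Sturmfels, \emph{Toric cubes}, arXiv:1202.4333.

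\bibitem[Fra09]{Fra09} M.~Franz, \emph{Describing toric varieties and their equivariant cohomology}, arXiv:0909.0057.

\bibitem[GKL22]{GKL22} P.~Galashin, S.~N.~Karp and T.~Lam, \emph{Regularity theorem for totally nonnegative flag varieties}, J. Amer. Math. Soc. 35 (2022), 513--579.

\bibitem[HSX25]{HSX25} X.~He, C.~Simpson and K.~Xie, \emph{Total positivity for matroid Schubert varieties}, Selecta Math. (N.S.) 31 (2025), article 83. Our references and comparisons are to arXiv:2310.18925.

\bibitem[HX26]{HX26} X.~He and K.~Xie, \emph{Regularity of totally nonnegative wonderful compactification}, arXiv:2610.16332.

\bibitem[HW17]{HW17} J.~Huh and B.~Wang, \emph{Enumeration of points, lines, planes, etc.}, Acta Math. 218 (2017), 297--317.

\bibitem[Jia24]{Jia24} L.~Jiang, \emph{Real matroid Schubert varieties, zonotopes, and virtual Weyl groups}, S\'em. Lothar. Combin. 91B (2024), article 71.

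\bibitem[Jia25]{Jia25} L.~Jiang, \emph{Topology of real matroid Schubert varieties}, Ph.D. thesis, University of Toronto, 2025.

\bibitem[Lus94]{Lus94} G.~Lusztig, \emph{Total positivity in reductive groups}, in Lie Theory and Geometry, Progr. Math. 123, Birkh\"auser, 1994, 531--568.

\bibitem[PXY18]{PXY18} N.~Proudfoot, Y.~Xu and B.~Young, \emph{The $Z$-polynomial of a matroid}, Electron. J. Combin. 25 (2018); arXiv:1706.05575.

\bibitem[Rot25]{Rot25} M.~Roth, \emph{Homeomorphism type of the non-negative part of a complete toric variety}, arXiv:2504.12894.

\end{thebibliography}
\end{document}
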